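\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introconway}{Theorem~\ref{thm:conway}}
\newtheorem*{introsig}{Theorem~\ref{thm:sig}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cp}{\mathbb{C}P^2}
\newcommand{\PZ}{\mathcal{P}_0}
\newcommand{\lk}{\ell k}

\title{Seifert Forms of $0$-Positive Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran and Tweedy determined the sign of the first non-zero coefficient of the Conway polynomial of a $2$-component link that bounds disjoint null-homologous disks in a punctured $\cp$. We give a short proof of their theorem by counting the positive eigenvalues of one Hermitian matrix. The proof applies to any number of components and to any simply-connected positive-definite $4$-manifold, so it also establishes the general sign rule that they conjectured. The same count yields their theorem on Levine--Tristram signatures without branched covers.
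\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot or link that is not slice in the $4$-ball may still bound null-homologous disks in a positive-definite $4$-manifold. Concordance invariants that vanish for slice links then often satisfy an inequality instead. For knots this theme was developed by Cochran and Gompf \cite{CG} and by Cochran, Harvey and Horn \cite{CHH}. Cochran and Tweedy \cite{CT} carried it over to links. They studied the class $\PZ$ of \textbf{$0$-positive links}, whose components bound disjoint null-homologous disks in a simply-connected positive-definite smooth $4$-manifold.

Three theorems are displayed in the introduction of \cite{CT}: a signature obstruction, a characterization of the links that are slice in a punctured $\#_n\cp$, and an obstruction from the Conway polynomial. The last builds on the characterization and has by far the longest proof, and it is our main subject. It says that if a $2$-component link is slice in a punctured $\cp$, and $a_kz^{2k+1}$ is the lowest non-zero term of its Conway polynomial, then $(-1)^ka_k\leq 0$ \cite[Theorem 6.1]{CT}. Cochran and Tweedy conjectured that a rule of this kind holds throughout $\PZ$, with a sign depending only on $k$ and the number of components \cite[Conjecture 6.3]{CT}. We prove the theorem and the conjecture together.

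\begin{introconway}
Suppose that $L\in\PZ$ has $m$ components and that
$$\nabla_L(z)=z^{m-1}\left(a_kz^{2k}+a_{k+1}z^{2k+2}+\cdots\right),\qquad a_k\neq0.$$
Then $(-1)^{k+m}a_k<0$.
\end{introconway}

The proof in \cite{CT} uses the characterization, together with the concordance invariance of $a_k$ \cite{Co}, to replace the link by one of a special form. It then constructs a Seifert surface and an explicit basis of curves, reduces a $5\times5$ block Seifert matrix, and ends with an appendix on Laurent polynomials. We need none of these steps. Take any connected Seifert surface for $L$, of genus $g$. For small imaginary $z$, the value $\nabla_L(z)$ is a fixed power of $i$ times the determinant of a Hermitian matrix. The slice disks force this matrix to have at most $g$ positive eigenvalues, and the intersection form of the surface forces it to have at least $g$. This fixes the sign of the determinant.

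The upper bound also gives \cite[Theorem 7.1]{CT}, originally proved with branched covers and the $G$-signature theorem, in a few lines.

\begin{introsig}
Every $0$-positive link has non-positive Levine--Tristram signature function.
\end{introsig}

The characterization \cite[Theorem 5.7]{CT} plays no part in these proofs. So that all three theorems are proved here, Section~\ref{sec:char} gives a brief account of it without diagrams. Its original proof is already short, and we follow it; we claim no essential simplification there.

Our ingredients have classical sources. Proposition~\ref{prop:gram} is Levine's argument that slice knots are algebraically slice \cite{Le}, with the intersection form of the ambient manifold retained; see \cite[Section 5]{OF} for links in the $4$-ball. A similar push-off computation bounds the Sato--Levine invariant in \cite[Proposition 4.3]{CT}. Gram matrices are subtracted from Seifert matrices in \cite{KMRS}, for the converse purpose of constructing disks. It is well known that the Conway polynomial determines the signature modulo $4$ (see \cite[Section 6.2]{Pr}), and perturbing the intersection form of the surface is a standard way to bound signatures near $1$ (see the appendix to \cite{Lie}, and \cite{BZ,CMP} for finer results). One could also obtain Theorem~\ref{thm:conway} by combining these last two facts with a Murasugi--Tristram inequality in definite manifolds. Such an inequality occurs inside the proof of \cite[Theorem 7.1]{CT}, and a very general one is due to Conway and Nagel \cite[Theorem 3.8]{CN}. That route rests on signatures of covers or with twisted coefficients. We have not found it, or any other second proof of \cite[Theorem 6.1]{CT}, in the literature. The only topological tools in our proof are transversality and Poincar\'e duality.

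\section{Slice disks and the Seifert form}\label{sec:seifert}

All manifolds and links are smooth, compact and oriented. Homology has integer coefficients unless others are shown.

\begin{df}[\cite{CT}]\label{def:slice}
Let $V$ be a simply-connected $4$-manifold with $\partial V=S^3$. A link $L\subset S^3$ is \textbf{slice in $V$} if its components bound disjoint, properly embedded disks $D_1,\ldots,D_m\subset V$, each representing $0\in H_2(V,\partial V)$. It is \textbf{$0$-positive}, written $L\in\PZ$, if $V$ can be chosen to have positive-definite intersection form.
\end{df}

Fix a connected Seifert surface $F$ of genus $g$ for the $m$-component link $L$. The group $H_1(F)$ has rank $2g+m-1$. Let $\theta(y,y')=\lk(y,(y')^+)$ be the \textbf{Seifert form} on it, and let $A$ be a matrix for $\theta$. Then $A-A^t$ represents the intersection form of $F$ up to sign, and so has rank $2g$.

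\begin{prop}\label{prop:gram}
If $L$ is slice in $V$, then there are linearly independent classes $y_1,\ldots,y_{g+m-1}$ in $H_1(F)$ and classes $v_1,\ldots,v_{g+m-1}$ in $H_2(V)$ such that
$$\theta(y_i,y_j)=-\,v_i\cdot v_j\qquad\text{for all } i,j.$$
\end{prop}

We first recall the usual construction of a $3$-manifold between $F$ and the disks. Let $D=\bigcup D_i$, let $X$ be the exterior of $D$ in $V$, and regard $F$ as properly embedded in the link exterior $E(L)$. Thus $\partial X$ is the union of $E(L)$ and the solid tori $D_i\times S^1$.

\begin{lem}\label{lem:R}
There is a properly embedded oriented $3$-manifold $R\subset X$ whose boundary is a closed surface $\widehat F$ obtained by capping off $F$ with disks.
\end{lem}

\begin{proof}
The Thom class of $D$ in $H^2(V,X)$ maps to the Poincar\'e dual of $[D]=0$ in $H^2(V)$. It therefore comes from a class $u\in H^1(X)$, which takes the value $1$ on each meridian of $L$. On $E(L)$ this class is dual to $F$, so it vanishes on each boundary curve of $F$. On $D_i\times S^1$ it generates $H^1$. Hence the $i^{th}$ boundary curve of $F$ bounds a disk in $D_i\times S^1$, and adding these disks to $F$ gives $\widehat F\subset\partial X$.

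The class dual to $\widehat F$ is $u|_{\partial X}$, because the two agree on the meridians of $L$, which generate $H_1(\partial X)$. So the Pontryagin map $\partial X\to S^1$, for which $\widehat F$ is the inverse image of $1$, extends over $X$. Make the extension transverse to $1$, and let $R$ be the inverse image of $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gram}]
By duality, the map $H_1(\partial R;\Q)\to H_1(R;\Q)$ has rank equal to the genus $g$ of $\partial R$ (``half lives, half dies''; see \cite[Chapter 8]{Lic}). The kernel of $H_1(F)\to H_1(R)$ therefore has rank at least $g+m-1$. Choose cycles $y_1,\ldots,y_{g+m-1}$ in the interior of $F$ representing independent elements of this kernel, and $2$-chains $C_i$ in $R$ with $\partial C_i=y_i$. In the closed manifold $\widehat V=V\cup(-B^4)$, cap off $C_i$ by a $2$-chain in the ball. This gives a class $v_i\in H_2(\widehat V)=H_2(V)$, which does not depend on the cap.

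Push $C_j$ off $R$ in the positive normal direction. The resulting chain $C_j^+$ has boundary $y_j^+$, and it still represents $v_j$ when capped off in the ball. Since $C_i\subset R$ is disjoint from $C_j^+$, only the caps contribute to $v_i\cdot v_j$. Their intersection number is $\lk(y_i,y_j^+)$ in $B^4$, and hence is $-\lk(y_i,y_j^+)$ in $-B^4$.
\end{proof}

\section{The Conway polynomial of a $0$-positive link}\label{sec:conway}

We normalize the \textbf{Conway polynomial} as in \cite{CT}:
$$\nabla_L(x-x^{-1})=\det\left(xA-x^{-1}A^t\right).$$
It is $z^{m-1}$ times a polynomial in $z^2$, where $z=x-x^{-1}$, and it equals $-z$ for the positive Hopf link.

\begin{thm}\label{thm:conway}
Suppose that $L\in\PZ$ has $m$ components and that
$$\nabla_L(z)=z^{m-1}\left(a_kz^{2k}+a_{k+1}z^{2k+2}+\cdots\right),\qquad a_k\neq0.$$
Then $(-1)^{k+m}a_k<0$.
\end{thm}

Theorem 6.1 of \cite{CT} is the case in which $m=2$ and $V$ is a punctured $\cp$.

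\begin{ex}\label{ex:whitehead}
Let $W$ be the Whitehead link whose five-crossing diagram has a positive self-crossing. Changing that crossing gives the unlink, so $W\in\PZ$. Smoothing it gives a connected sum of two Hopf links of opposite signs. The skein relation $\nabla_{L_+}-\nabla_{L_-}=-z\nabla_{L_0}$ then yields $\nabla_W=z^3$, in agreement with the theorem. The mirror image of $W$, with polynomial $-z^3$, is not $0$-positive. Neither are the Borromean rings, with polynomial $z^4$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:conway}]
Put $x=e^{i\phi}$ and $s=2\sin\phi$, so that $z=is$, and consider the Hermitian matrix
\begin{equation}\label{eq:H}
H(\phi)=-i\left(xA-x^{-1}A^t\right)=\sin\phi\,(A+A^t)-i\cos\phi\,(A-A^t)
\end{equation}
of size $2g+m-1$. The classes $y_i$ of Proposition~\ref{prop:gram} span a subspace of $H_1(F;\mathbb{C})$ of codimension $g$. On this subspace $H(\phi)$ has matrix $-s\,(v_i\cdot v_j)$, which is negative semi-definite for $s>0$ because $V$ is positive-definite. Hence
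\begin{equation}\label{eq:atmost}
H(\phi)\text{ has at most $g$ positive eigenvalues for }0<\phi<\pi.
\end{equation}

The matrix $H(0)=-i(A-A^t)$ has rank $2g$, and its spectrum is symmetric about $0$ because $H(0)^t=-H(0)$. So it has $g$ positive eigenvalues, and these stay positive for small $\phi>0$. By \eqref{eq:atmost} the other $g+m-1$ eigenvalues are then non-positive. Thus
$$(-1)^{g+m-1}\det H(\phi)\geq0\qquad\text{for small }\phi>0.$$
On the other hand,
$$\det H(\phi)=(-i)^{2g+m-1}\,\nabla_L(is)=(-1)^{g+k}s^{2k+m-1}\left(a_k+O(s^2)\right).$$
Comparing signs gives $(-1)^{k+m-1}a_k>0$.
\end{proof}

The same count extends \cite[Corollary 6.2]{CT}.

\begin{cor}\label{cor:both}
If a link $L$ with $m\geq2$ components is slice both in a positive-definite manifold and in a negative-definite manifold, then $\nabla_L=0$.
\end{cor}

\begin{proof}
For $0<\phi<\pi$, the argument for \eqref{eq:atmost} shows that $H(\phi)$ has at most $g$ eigenvalues of each sign. Its size exceeds $2g$, so it is singular.
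\end{proof}

\begin{rmk}\label{rmk:square}
The computation in \cite{CT} shows slightly more than their theorem states, namely that $|a_k|$ is a square when $m=2$ and $V$ is a punctured $\cp$. This too follows from Proposition~\ref{prop:gram}. Since $H_2(V)$ has rank one, we may pass to linear combinations of the $y_i$ so that $v_1=\cdots=v_g=0$, while $v_{g+1}\cdot v_{g+1}$ is a square. Extend the $y_i$ to a basis of $H_1(F;\Q)$. In this basis the first $g$ rows of $xA-x^{-1}A^t$ vanish outside a block $N(x)$ in the last $g$ columns. As $H(\phi)$ is Hermitian, $|\nabla_L(is)|=r^2s\,|\det N(x)|^2$ for $s>0$, with $r\in\Q$ constant. Write $\det N(x)=(x-1)^lf(x)$ with $f\in\Q[x^{\pm1}]$ and $f(1)\neq0$. Since $|x-1|/s\to1/2$ as $\phi\to0^+$, we find that $l=k$ and $|a_k|=(rf(1)/2^k)^2$.
\end{rmk}

\section{The signature function}\label{sec:sig}

For $\omega\in S^1$, let $\sigma_L(\omega)$ be the signature of $(1-\omega)A+(1-\overline\omega)A^t$ if this matrix is non-singular, and the average of the two one-sided limits of that signature otherwise. This is the \textbf{Levine--Tristram signature function}, with the convention of \cite{CT}.

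\begin{thm}[{\cite[Theorem 7.1]{CT}}]\label{thm:sig}
Every $0$-positive link has non-positive Levine--Tristram signature function.
\end{thm}

\begin{proof}
For $\omega=e^{2i\phi}$ with $0<\phi<\pi$ we have
$$(1-\omega)A+(1-\overline\omega)A^t=2\sin\phi\cdot H(\phi).$$
Let $\rho$ be the rank of $xA-x^{-1}A^t$ over $\Q(x)$. Setting $x=1$ shows that $\rho\geq2g$. For all but finitely many $\phi$ the matrix $H(\phi)$ has rank $\rho$, and then by \eqref{eq:atmost} its signature is at most $g-(\rho-g)\leq0$. The remaining values of $\sigma_L$ are averages of limits of these.
\end{proof}

\section{Links that are slice in a connected sum of copies of $\cp$}\label{sec:char}

We recall the terminology of \cite{CT}. Links are colored, and the components of $L$ have distinct colors. A family of disjoint bands on a link determines a graph, with a vertex for each component and an edge for each band. Surgery along the bands is a \textbf{fusion} if they respect orientations and colors and the graph is a forest. A \textbf{ribbon link} is a fusion of a trivial link. \textbf{Adding a generalized positive crossing} means performing $(+1)$-surgery on an unknot $c$ that has linking number zero with the sublink of each color. When the link consists of meridians of $c$, the result is a \textbf{null generalized Hopf link}, or NGHL. Equivalently, an NGHL is a union of fibers in the boundary of the normal disk bundle of $\mathbb{C}P^1\subset\cp$, with algebraically zero fibers of each color.

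\begin{thm}[{\cite[Theorem 5.7]{CT}}]\label{thm:char}
For a link $L$ and an integer $n\geq1$, these conditions are equivalent.
\begin{enumerate}
\item $L$ is slice in a punctured $\#_n\cp$.
\item Up to concordance, $L$ is a fusion of a split union of $n$ NGHL's.
\item Up to concordance, $L$ arises by adding $n$ generalized positive crossings to a ribbon link.
\end{enumerate}
\end{thm}

\begin{proof}[Proof, following \cite{CT}]
$(1)\Rightarrow(2)$. Isotope the slice disks $D$ so that they meet each of the $n$ exceptional spheres, and do so transversely. Join thin tubular neighborhoods of these spheres by $n-1$ thickened arcs missing $D$. The resulting connected submanifold meets $D$ in normal disks, whose boundaries form a split union $J$ of $n$ NGHL's since each $D_i$ is null-homologous. Its complement is $S^3\times[0,1]$. There we order the critical points of $D$ in the standard way \cite{KSS}: first minima, which add a split trivial link $U$ to $J$; then saddles, given by disjoint bands on $J\sqcup U$; then maxima. The graph of the bands has one component for each $D_i$. Attach the bands of a spanning forest first, obtaining a fusion $L'$ of $J\sqcup U$. The part of $D_i$ below $L'$ consists of disks joined along a tree, so it is a disk, and the part above is an annulus. Thus $L$ is concordant to $L'$.

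It remains to absorb $U$. The fibers over a short arc in an exceptional sphere form an annulus disjoint from $J$. Fusing its two oppositely oriented boundary fibers, along a band across the annulus, leaves the boundary of a disk disjoint from $J$. Using one such annulus for each component of $U$ shows that $J\sqcup U$, and hence $L'$, is a fusion of a split union of $n$ NGHL's.

$(2)\Rightarrow(3)$. The NGHL's arise from a trivial link by $n$ surgeries. By general position the fusion bands miss the surgery solid tori. They can therefore be attached before the surgeries, and this produces the ribbon link.

$(3)\Rightarrow(1)$. A ribbon link is slice in $B^4$. The trace of each surgery is a twice-punctured $\cp$, in which the product annuli are null-homologous by the condition on linking numbers. Stack the disks, these annuli and the concordance.
\end{proof}

\end{document}
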